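\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}_0^3}
\newcommand{\DDet}{\Delta_1^{\R}\text{-}\mathsf{Det}}
\newcommand{\SDet}{\Sigma_1^{\R}\text{-}\mathsf{Det}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\wo}{\vartriangleleft}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Russell's Paradox in Higher Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schweber's theorem that, over the third-order base theory $\RCA$, clopen determinacy for games on reals does not imply open determinacy for games on reals. The separating model contains every real, and its sets of reals are those given by self-referential definitions which have a truth value at every argument. Clopen games are solved by a one-line definition of this kind, and an open game is left undetermined by Russell's paradox. The proof uses no forcing, constructibility, or ordinal bounds.
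\end{abstract}

\maketitle

\section{Introduction}

The question
\[\text{``Is it harder to avoid losing forever than to win a game which must end?''}\]
has different answers at different types. For games on the natural numbers, Steel showed that it is not: open and clopen determinacy are both equivalent to $\mathsf{ATR}_0$ (see \cite[Section V.8]{Sim09}). For games on the reals, it is. Working in a third-order version, $\RCA$, of Kohlenbach's framework \cite{Koh05}, Schweber \cite{Sch13} constructed a model of clopen determinacy for reals in which open determinacy for reals fails.

Schweber's proof uses a countably closed version of Steel forcing, with a retagging lemma and a bound on the well-orderings having stable names. Hachtman \cite{Hac17,Hac16} later found a separating model among the levels of $L$. His argument uses condensation and the analysis of a possibly ill-founded direct limit built during a play. Sato \cite{Sat20} showed that the two principles differ even in consistency strength, by way of a weak axiom of inductive definition which he calls inductive dichotomy.

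Our purpose is to prove Schweber's separation directly. We take a language in which formulas can refer to formulas, evaluate its sentences by a game in which draws are possible, and keep the sets whose definitions never lead to a draw. The only transfinite step is an induction on a given well-founded tree. No result of the papers above is used, and neither is the continuum hypothesis.

The ingredients are old. Our semantics is that of Gilmore's partial set theory \cite{Gil74} and Kripke's least fixed point \cite{Kri75}, presented by a Hintikka-style evaluation game; for games describing Kripke's construction, see Martin \cite{Mar97} and Welch \cite{Wel09}. Behind the model lie Moschovakis' hyperelementary sets \cite{Mos74}, and behind the diagonal argument lies the classical inseparability of inductive sets, although we need none of that theory. In its reliance on inductive definability, our approach is closest to Sato's. Games in which a player must commit to an answer and then defend it occur in \cite{Sch13}, \cite{GH15} and \cite{Hac16}. What we contribute is the observation that these ideas combine into a very short proof.

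Section 2 recalls the theories involved, section 3 contains the whole proof, and section 4 collects some remarks on it.

\subsection{Background and Conventions}

We work in $\ZFC$, and $\R$ denotes Baire space $\omega^\omega$. Finite and infinite sequences of reals are coded by reals in a fixed arithmetical way, and we identify sequences with their codes. Trees are nonempty subtrees of $\R^{<\omega}$. A \emph{functional} is a map $\R\to\omega$, and a \emph{strategy} is a map $\R^{<\omega}\to\R$. A set of reals is represented by its characteristic functional, and a strategy $\Sigma$ by the functional $k\cat\sigma\mapsto\Sigma(\sigma)(k)$.

\section{Determinacy at type 2}

\subsection{The base theory}

The language $L^3$ of \cite{Sch13} has sorts for numbers, reals and functionals. It has equality, the symbols of arithmetic, application, the operation $k\cat a$ which prefixes a number to a real, and the operation $*$ given by $(F*a)(k)=F(k\cat a)$. The axioms of $\RCA$ are the ordered semiring axioms, $\Sigma^0_1$ induction, extensionality, the defining equations of $\cat$ and $*$, and $\Delta^0_1$ comprehension for reals and for functionals. The last of these is the scheme
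\[\forall x^1\exists!y^0\,\varphi(x,y)\implies\exists F^2\forall x^1\,\varphi(x,F(x)),\]
where superscripts indicate types and $\varphi$ is $\Sigma^0_1$ with arbitrary parameters.

A structure $(\omega,\R,M_2)$, with $M_2$ a set of functionals and the operations standard, automatically satisfies every axiom except possibly this scheme.

\subsection{The two principles}

In a game on a tree $T$, players I and II alternately play reals, with I going first.

\begin{defn}
\leavevmode
\begin{itemize}
\item In the \emph{clopen game} on a well-founded tree $T$, the first player to leave $T$ loses. $\DDet$ says that in each such game some player has a winning strategy.
\item In the \emph{open game} on a tree $T$, player I (Open) wins if the play ever leaves $T$, and player II (Closed) wins otherwise. $\SDet$ says that in each such game some player has a winning strategy.
\end{itemize}
\end{defn}

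Within a model, a strategy counts as winning if it defeats every opposing strategy in that model.

\section{Separating the two principles}

Fix a well-ordering $\wo$ of $\R$. We begin with a language in which $a\eps c$ can be read as ``$a$ satisfies the formula with code $c$.'' To make recursion easy, the formula is also handed its own code as a second argument.

\begin{defn}
The language $\Lang$ has variables for numbers and for reals, the symbols of $L^3$ which do not involve functionals, a constant for every number and every real, and two binary relation symbols on reals, $\wo$ and $\eps$. Formulas are built using $\neg$, $\vee$ and $\exists$. A formula $\varphi$ is coded by a real $\code{\varphi}$, consisting of a G\"odel number together with the finitely many reals named in $\varphi$.

Fix two real variables $x,y$. The \emph{options} of a sentence are as follows.
\begin{itemize}
\item An atomic sentence without $\eps$ has the single option $0=1$ if it holds in the ordinary sense, and has no options if it fails.
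\item $\neg\varphi$ has the single option $\varphi$.
\item $\varphi\vee\psi$ has the options $\neg\varphi$ and $\neg\psi$.
\item $\exists v\,\varphi(v)$ has the options $\neg\varphi(a)$, for all $a$ of the same sort as $v$.
\item Let $s,t$ be closed terms with values $a,c$. If $c$ codes a formula $\varphi(x,y)$ with no other free variables, then $s\eps t$ has the single option $\neg\varphi(a,c)$. Otherwise it has no options.
\end{itemize}
In the game $G(\psi_0)$, two players alternately play codes of sentences $\psi_1,\psi_2,\dots$, and each $\psi_{i+1}$ must be an option of $\psi_i$. The first player to break this rule loses. If neither ever does, the play is a draw. We call $\psi_0$ \emph{true} if the first player has a winning strategy in $G(\psi_0)$, and \emph{false} if the second player has one.
\end{defn}

We reserve ``true'' and ``false'' for these notions, and use ``holds'' and ``fails'' for ordinary satisfaction. A sentence may be neither true nor false.

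\begin{lem}\label{Rules}
No sentence is both true and false. Moreover:
\begin{enumerate}
\item An atomic sentence without $\eps$ is true if it holds, and false if it fails.
\item $\neg\varphi$ is true iff $\varphi$ is false, and false iff $\varphi$ is true.
\item A disjunction is true iff some disjunct is true, and false iff both are false.
\item $\exists v\,\varphi(v)$ is true iff some $\varphi(a)$ is true, and false iff every $\varphi(a)$ is false.
\item If $c=\code{\varphi(x,y)}$, then $a\eps c$ is true iff $\varphi(a,c)$ is true, and false iff $\varphi(a,c)$ is false.
\end{enumerate}
\end{lem}

\begin{proof}
If both players had winning strategies, we could play them against each other. After a legal first move $\psi$, the rest of the game is $G(\psi)$ with the roles exchanged. So a sentence is true iff some option is false, and (choosing a strategy for each option) it is false iff every option is true. In particular, sentences with no options, such as $0=1$, are false. This gives (1) and (2), and then (3)--(5) follow using (2).
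\end{proof}

\begin{defn}
A formula $\chi(\bar v)$ \emph{expresses} a relation $Q$ on numbers and reals if $\chi(\bar a)$ is true whenever $Q(\bar a)$ holds, and false whenever $Q(\bar a)$ fails. A real $c$ \emph{names} a set $X\subseteq\R$ if the formula $x\eps c$ expresses $X$. Our model is
\[M=(\omega,\R,M_2),\qquad M_2=\{F\colon\text{the set }\{F(a)\cat a: a\in\R\}\text{ has a name}\}.\]
\end{defn}

\begin{thm}\label{Main}
$M\models\RCA+\DDet+\neg\SDet$.
\end{thm}

We first record two basic properties of $M$. Call a relation \emph{definable} if it is defined, in the ordinary sense, by a formula of $\Lang$ without $\eps$, in which we also allow atomic formulas $t\in X$ for sets $X$ that have names. A functional $F$ is definable if the relation $F(a)=n$ is, and likewise for strategies.

\begin{lem}[Closure]\label{Closure}
Every definable relation is expressed by some formula of $\Lang$, and every definable set of reals has a name. Hence the functionals, trees and strategies in $M$ are exactly the definable ones.
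\end{lem}

\begin{proof}
In the given definition, replace each $t\in X$ by $t\eps c$, where $c$ names $X$. The options of such a sentence depend only on the value of $t$, so the new atomic formula expresses the same relation that the old one defined. By Lemma \ref{Rules}(1)--(4) and induction on subformulas, the same goes for the whole formula. If the resulting formula $\chi(x)$ expresses a set of reals, then $\code{\chi}$ names that set by Lemma \ref{Rules}(5). Finally, $F$ and $\{F(a)\cat a:a\in\R\}$ are definable from each other.
\end{proof}

\begin{lem}[Correctness]\label{Correct}
A tree in $M$ is well-founded in $M$ iff it is really well-founded. A strategy in $M$, for a clopen or open game in $M$, is winning in $M$ iff it is really winning.
\end{lem}

\begin{proof}
Every $f\in\R^\omega$ is coded by a real, so $M$ contains all branches and all plays. Also, the strategy $\sigma\mapsto f(|\sigma|)$ is definable. So if a strategy loses some play $f$, it loses that play to an opponent in $M$.
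\end{proof}

Now we describe the undetermined game. Open plays any real $a$. Closed must reply with one of the two sentences $a\eps a$ and $\neg(a\eps a)$; call her reply $\psi_0$. They then play $G(\psi_0)$, with Open going first and draws awarded to Closed.

\bigskip
\begin{center}
\begin{tabular}{l|cccccc}
Player I (Open) & $a$ & & $\psi_1$ & & $\psi_3$ & $\cdots$\\ \hline
Player II (Closed) & & $\psi_0$ & & $\psi_2$ & & $\cdots$
\end{tabular}
\end{center}
\bigskip

Formally, this is the open game on the tree $U$ of finite sequences in which either no rule has been broken, or Open was the first to break one.

\begin{lem}\label{Open}
$M\models\neg\SDet$.
\end{lem}

\begin{proof}
The options of a sentence are determined by syntactic operations, evaluation of closed terms, and $\wo$. The first two are arithmetical in the codes. So $U$ is definable, and lies in $M$. By the definition of ``true,''
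\begin{equation}\tag{$\dagger$}
\text{Open can force a win from a legal position $\langle a,\psi_0\rangle$ iff $\psi_0$ is true.}
\end{equation}
By Lemma \ref{Correct}, it suffices to show that no strategy in $M$ is really winning.

Suppose Open has a winning strategy, with first move $a$. It wins against both replies, so by $(\dagger)$ both $a\eps a$ and $\neg(a\eps a)$ are true. This contradicts Lemma \ref{Rules}.

Suppose Closed has a winning strategy $\Pi$ in $M$. Her reply to any $a$ is legal, and by $(\dagger)$ it is not true. The set
\[D=\{a:\Pi(\langle a\rangle)=\code{a\eps a}\}\]
is definable, so it has a name $d$. If $d\in D$, her reply to $d$ is $d\eps d$, which is true because $d$ names $D$. If $d\notin D$, her reply is $\neg(d\eps d)$, which is true for the same reason. Both cases are contradictory.
\end{proof}

\begin{lem}\label{Base}
$M\models\RCA$.
\end{lem}

\begin{proof}
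We only need comprehension for functionals. For $F\in M_2$, the relation $F(a)=n$ is definable, and hence so is $F*a=b$, which says $\forall k\,(F(k\cat a)=b(k))$. Unnesting terms with number and real quantifiers, we see that any $\Sigma^0_1$ formula with parameters from $M$ defines a definable relation. Now apply Lemma \ref{Closure}.
\end{proof}

\begin{lem}\label{Clopen}
$M\models\DDet$.
\end{lem}

\begin{proof}
Let $T$ be a well-founded tree of $M$; it is really well-founded, by Lemma \ref{Correct}. Say that $\tau$ is a \emph{child} of $\sigma$ if $\tau\in T$ and $\tau$ extends $\sigma$ by one move. By recursion on $T$, let $W\subseteq T$ be the set such that
\[\sigma\in W\iff\text{some child of $\sigma$ is not in $W$}.\]
By Lemma \ref{Closure}, some formula $\chi(x,z)$ expresses ``$z$ is a child of $x$.'' Let $c$ be the code of
\[\varphi(x,y):\equiv\exists z\,\neg\bigl(\neg\chi(x,z)\vee z\eps y\bigr).\]
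By Lemma \ref{Rules}, for every real $\sigma$,
\begin{align*}
\sigma\eps c\text{ is true}&\iff\tau\eps c\text{ is false for some child $\tau$ of $\sigma$},\\
\sigma\eps c\text{ is false}&\iff\tau\eps c\text{ is true for every child $\tau$ of $\sigma$}.
\end{align*}
Reals outside $T$ have no children, so for them $\sigma\eps c$ is false. For $\sigma\in T$, induction on $T$ shows that $\sigma\eps c$ is true if $\sigma\in W$ and false if $\sigma\notin W$. Thus $c$ names $W$.

Let $\Sigma(\sigma)$ be the $\wo$-least $a$ with $\sigma\cat\langle a\rangle\in T\setminus W$, or the zero real if there is none. Then $\Sigma$ is definable, so it lies in $M$. From a position in $W$, it moves into $T\setminus W$, and the opponent must then either leave $T$ or return to $W$. Since every play leaves $T$, the strategy $\Sigma$ wins for player I if $\langle\rangle\in W$, and for player II otherwise.
\end{proof}

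Lemmas \ref{Open}, \ref{Base} and \ref{Clopen} together prove Theorem \ref{Main}.

\section{Conclusion}

We end with three remarks on the scope of the argument.

\subsection{}
Schweber's model contains not only all reals, but also all sets of reals of the ground model over which he forces. This feature can be recovered as well.

\begin{cor}
Any family of at most continuum many functionals is contained in a model $(\omega,\R,M_2)$ of $\RCA+\DDet+\neg\SDet$.
\end{cor}

\begin{proof}
Code the family $(F_r)_{r\in\R}$ by the set $A=\{F_r(a)\cat\langle r,a\rangle:r,a\in\R\}$. Take any well-ordering of $\R$, and interchange $0\cat b$ and $1\cat b$ where necessary so that $0\cat b\wo1\cat b$ iff $b\in A$. With this choice of $\wo$, each $F_r$ is definable.
\end{proof}

Collapsing $2^{2^{\aleph_0}}$ to $\omega_1$ with countable conditions adds no reals. In that extension, the corollary applies to the family of all ground model functionals.

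\subsection{}
Section 5.3 of \cite{Sch13} asks whether the separation persists for trees in restricted pointclasses. In our proof the well-ordering is needed only to select moves in Lemma \ref{Clopen}. If we work in $L$, which has a $\Sigma^1_2$ well-ordering of its reals, we can therefore delete $\wo$ from $\Lang$ and use that well-ordering to select moves. The tree $U$ is then arithmetical without parameters: in the rule for $\exists$, the witness is either irrelevant or can be read off from the option. So $\RCA+\DDet$ does not prove the determinacy of the open game on one particular arithmetical tree.

\subsection{}
By Steel's theorem, the argument must break down for games on $\omega$. The step which is lost is Lemma \ref{Correct}. When moves are numbers, a play can no longer be coded by a single move, and a model may mistake an ill-founded tree for a well-founded one. Finally, our argument addresses only the non-implication; for the stronger separation in consistency strength, see \cite{Sat20}.

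\end{document}
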